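\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\rH}{\widetilde H}

\begin{document}
\title[Finite projective lines and regularity]{Finite projective lines and monomial ideals with linear syzygies and large regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $d\geq 5$ we construct squarefree monomial ideals of degree $d$ in $n$ variables which satisfy the linearity condition $N_{d,d}$ and have regularity at least $(1-o(1))\log\log n/\log\log\log n$. They come from the subfield sublines of a finite projective line. Earlier examples of unbounded regularity, obtained from hyperbolic Coxeter groups, need a number of variables of tower type.
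\end{abstract}

\maketitle

\section*{Introduction}

By Dirac's theorem \cite{D}, the clique complex of a graph without induced cycles of length $\geq 4$ is built from simplices in a tree-like way. Its algebraic counterpart is the theorem of Fr\"oberg \cite{F}, which says that these are exactly the clique complexes whose Stanley--Reisner ideal has a linear resolution. Herzog, Hibi and Zheng \cite{HHZ} linked the two theorems by Alexander duality and the Hilbert--Burch theorem.

It is natural to ask how much of this rigidity remains if only the beginning of the resolution is linear. An ideal $I\subset S=K[x_1,\ldots,x_n]$ satisfies $N_{d,p}$ if it is generated in degree $d$ and its resolution is linear for $p-1$ steps. For a clique complex, $N_{2,p}$ means that there are no induced cycles of length $4,\ldots,p+2$, see \cite{EGHP}. How large can the regularity of a squarefree monomial ideal with $N_{d,p}$ be?

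For $d=2$ and $p\geq 2$, Dao, Huneke and Schweig \cite{DHS} proved the bound $O(\log n)$. Constantinescu, Kahle and Varbaro \cite{CKV1, CKV2} improved it to $O(\log\log n)$ in the Cohen--Macaulay case. They also showed that there is no constant bound in general, using the hyperbolic Coxeter groups of Januszkiewicz and \'Swi\c{a}tkowski \cite{JS} and of Osajda \cite{O}, and they began the search for examples with few variables. In their examples the number of variables is at least a tower of exponentials whose height grows with the regularity.

Dao and Eisenbud \cite{DE} ask for regularity bounds for all $d$ and $p$. Dao and Vu \cite{DV} gave a bound for $p=2$ which is sharp for odd $d$, answering the squarefree monomial case of a question of Dao and Takagi \cite{DT}. If $p<d$, then a truncated complete intersection already has regularity about $n/2$. So the condition which corresponds in degree $d$ to the absence of induced $4$-cycles is $N_{d,d}$. The only earlier examples with $N_{d,d}$ and unbounded regularity that we know of are derived from the quadratic ones.

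In this paper we construct, for every $d\geq 5$ and over every field, squarefree monomial ideals $I\subset S$ which satisfy $N_{d,p}$ with $p=d(d-3)/2\geq d$ and for which
\[
\reg I\ \geq\ (1-o(1))\,\frac{\log\log n}{\log\log\log n}.
\]
In other words, regularity $r$ is reached with $\exp\exp((1+o(1))\,r\log r)$ variables. The construction is explicit and has no recursion. The variables are the sublines of a finite projective line over subfields of odd prime index, and the generators are the sets of $d$ sublines without a common point.

The paper has four sections. Section 1 translates the problem into one about induced subcomplexes. In Section 2 we introduce the sublines, which we call circles. The key fact is Lemma \ref{square}, which rests on the shape of centralizers in $\PGL_2$. In Section 3 we show that the nerve of the circles has homology in a high dimension, although its small induced subcomplexes have none. This gives the main result, Theorem \ref{main}, and its Alexander dual form, Corollary \ref{dual}. Finally, in Section 4 we extend the two upper bounds quoted above from $N_{2,2}$ to $N_{d,d}$.

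Two things are not achieved here. The construction says nothing about $N_{d,d}$ for $d\leq 4$, and in particular nothing about edge ideals. Moreover, our examples come within a factor $\log\log\log n$ of the order $\log\log n$, but we prove an upper bound of that order only under extra hypotheses. Our general upper bound is $O(\log n)$.

\section{Linear steps and induced subcomplexes}

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$. Homology is taken with coefficients in $K$, and logarithms are natural. A graded ideal $I\neq 0$ generated in degree $d$ satisfies $N_{d,p}$ if $\beta_{ij}(I)=0$ whenever $i<p$ and $j>i+d$.

Let $\Delta$ be a simplicial complex on $[n]$ with Stanley--Reisner ideal $I_\Delta$. For $W\subset[n]$ we write $\Delta_W$ for the induced subcomplex on $W$. Hochster's formula \cite[Theorem 5.5.1]{BH} reads
\begin{equation}\label{hochster}
\beta_{ij}(I_\Delta)=\sum_{|W|=j}\dim_K\rH_{j-i-2}(\Delta_W).
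\end{equation}
Hence $\reg I_\Delta=t+2$, where $t$ is the largest integer with $\rH_t(\Delta_W)\neq 0$ for some $W$.

For a vertex $v$ of a complex $\Gamma$, with deletion $\Gamma-v$, one has the exact sequence
\begin{equation}\label{mv}
\rH_t(\Gamma-v)\longrightarrow\rH_t(\Gamma)\longrightarrow\rH_{t-1}(\link_\Gamma v)\longrightarrow\rH_{t-1}(\Gamma-v).
\end{equation}
It gives the following well-known fact, which is used in a similar way in \cite{CKV2}.

\begin{Lemma}\label{minimal}
Let $W$ be minimal with $\rH_t(\Gamma_W)\neq0$. Then $\rH_{t-1}(\link_{\Gamma_W}v)\neq 0$ for all $v\in W$.
\end{Lemma}

For a squarefree monomial ideal $I$ we denote by $I_{[d]}$ the ideal generated by the squarefree monomials of degree $d$ in $I$.

\begin{Lemma}\label{truncation}
Let $I=I_\Delta\neq 0$ be generated in degrees $\leq d$, where $d\leq n$. Then $\beta_{ij}(I_{[d]})=\beta_{ij}(I)$ for $j>i+d$. In particular $\reg I_{[d]}=\max\{d,\reg I\}$.
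\end{Lemma}

\begin{proof}
Each nonface of $\Delta$ with at least $d$ elements contains a nonface with exactly $d$ elements. Therefore $I_{[d]}=I_{\Delta'}$, where $\Delta'$ arises from $\Delta$ by adding all sets with fewer than $d$ elements. The two complexes have the same faces of dimension $\geq d-1$, so $\rH_t(\Delta'_W)=\rH_t(\Delta_W)$ for $t\geq d-1$. Now apply (\ref{hochster}).
\end{proof}

For example, let $I=(x_1x_2,x_3x_4,\ldots,x_{n-1}x_n)$ with $n\geq 2d$ even and $d\geq 2$. Its $i$th syzygies have degree $2i+2$. Thus $I_{[d]}$ satisfies $N_{d,d-1}$ and has regularity $n/2+1$. Truncations of this kind appear in \cite{DT} and \cite{DV}.

Let $(Y_v)_{v\in W}$ be a finite family of finite sets. Its {\em nerve} is the complex of all $U\subset W$ such that the sets $Y_v$ with $v\in U$ have a common point. Its {\em point complex} consists of all subsets of the sets $Y_v$. We quote two standard results, see \cite[Section 10]{B}.

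\begin{Theorem}\label{nerve}
\begin{enumerate}
\item[(a)] The nerve and the point complex of a family are homotopy equivalent.
\item[(b)] Let $\rho$ be an order preserving map from a finite poset to itself with $\rho^2=\rho$ and $\rho(x)\geq x$ for all $x$. Then the order complexes of the poset and of the image of $\rho$ are homotopy equivalent.
\end{enumerate}
\end{Theorem}

\section{Circles in a finite projective line}

Fix an integer $c\geq 2$. We call the first $c$ odd primes the {\em colors}, and denote their product by $m$. Set
\[
P=\PP^1(\FF_{4^m}),\qquad P_0=\PP^1(\FF_{2^m}),\qquad G=\PGL_2(\FF_{2^m}).
\]
The group $G$ acts on $P$ and is sharply $3$-transitive on $P_0$. Since $\FF_{4^m}$ is the quadratic extension of $\FF_{2^m}$, the set $\Fix(a)\subset P$ of fixed points of an element $a\neq 1$ of $G$ has one or two elements.

The group $A=\Gal(\FF_{4^m}/\FF_4)$ is cyclic of order $m$. As $m$ is odd, restriction identifies it with $\Gal(\FF_{2^m}/\FF_2)$. The semidirect product $G\rtimes A$ acts on $P$. For each color $\ell$ we choose an element $\varphi_\ell\in A$ of order $\ell$.

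A {\em circle of color $\ell$} is a subset of $P$ of the form
\[
C=g\,\PP^1(\FF_{4^{m/\ell}}),\qquad g\in G.
\]
Such sublines are classical objects of M\"obius geometry, see \cite{Be}. The color of $C$ is determined by $|C|$. The circle $C$ is the fixed point set of
\[
s_C=g\varphi_\ell g^{-1}\in G\varphi_\ell ,
\]
an element of order $\ell$. Two elements of $G\varphi_\ell$ which agree on three points are equal, so $s_C$ depends only on $C$.

We say that two circles $C$ and $D$ are {\em compatible} if they have different colors and $s_Cs_D=s_Ds_C$. A set of pairwise compatible circles is called a {\em clique}.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] Two distinct circles with three common points are compatible.
\item[(b)] The circles of a clique have a common point.
\item[(c)] Let $C$ be a circle and $x\in P\setminus C$. Then the circles which contain $x$ and are compatible with $C$ form a clique.
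\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $C\neq D$ have three common points. If they had the same color, then $s_C=s_D$, and so $C=D$. The commutator of $s_C$ and $s_D$ lies in $G$ because $A$ is abelian. It fixes three points and is therefore trivial.

(b) The elements $s_C$, with $C$ in the clique, commute and have distinct prime orders. Hence the group $R$ which they generate maps isomorphically onto a subgroup $A'$ of $A$. Write $R=\{a_\varphi\varphi:\varphi\in A'\}$ with $a_\varphi\in G$. Then $\varphi\mapsto a_\varphi$ is a $1$-cocycle. The set $H^1(A',G)$ classifies central simple algebras of degree $2$ over a finite field, so it is trivial by Wedderburn's theorem \cite[Chapter X]{S}. Thus $R=gA'g^{-1}$ for some $g\in G$, and $R$ fixes the point $g\infty$.

(c) If $D$ is compatible with $C$, then $s_C$ maps $D$ to itself. So if $x\in D$, then $D$ contains the orbit of $x$ under $s_C$. This orbit has at least three points, because $s_C$ has odd prime order and does not fix $x$. The assertion follows from (a).
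\end{proof}

The compatibility graph may contain induced $4$-cycles. The next lemma shows that the four circles of such a cycle always pass through one point.

\begin{Lemma}\label{square}
Let $C\neq C'$ be circles which are not compatible, and let $M$ be a set of circles each of which is compatible with both $C$ and $C'$. If $M$ is not a clique, then the circles of $M\cup\{C,C'\}$ have a common point. In any case the circles of $M\cup\{C\}$ have a common point.
\end{Lemma}

\begin{proof}
We first observe that commuting elements $a,b\neq 1$ of $G$ have the same fixed points. Each of them permutes the fixed points of the other, so this is clear if both have only one. Otherwise we may assume, after a change of coordinate over $\FF_{4^m}$, that $a(x)=\lambda x$ with $\lambda\neq1$. Then $b(x)=\mu x$ or $b(x)=\mu/x$. The second case forces $\lambda^2=1$, which is impossible in characteristic $2$. Hence $\Fix(b)=\{0,\infty\}=\Fix(a)$.

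The group generated by $s_C$ and $s_{C'}$ contains an element $a\neq1$ of $G$. Indeed, we take $s_C^{-1}s_{C'}$ if the colors agree, and the commutator if they differ. For $D\in M$ the element $s_D$ commutes with $a$ and so permutes $\Fix(a)$. Since $s_D$ has odd order and $|\Fix(a)|\leq 2$, it follows that $\Fix(a)\subset D$.

Suppose that $D\neq D'$ in $M$ are not compatible. In the same way, the group generated by $s_D$ and $s_{D'}$ contains an element $b\neq 1$ of $G$, and $\Fix(b)\subset C\cap C'$. The elements $a$ and $b$ commute. Therefore the nonempty set $\Fix(a)=\Fix(b)$ lies on all circles of $M\cup\{C,C'\}$.

If on the other hand $M$ is a clique, then so is $M\cup\{C\}$, and Lemma \ref{basic}(b) applies.
\end{proof}

\section{The nerve of the circles}

Let $\Delta$ be the nerve of the family of all circles. Thus the vertices of $\Delta$ are the circles, and a set of circles is a face if it has a common point. We first show that high-dimensional homology requires many vertices.

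\begin{Proposition}\label{small}
If $t\geq2$ and $\rH_t(\Delta_W)\neq0$, then $|W|\geq\binom{t+1}{2}+1$.
\end{Proposition}

\begin{proof}
We prove a stronger statement by induction on $t$. Let $F$ be a clique and $Y$ the intersection of its circles, with $Y=P$ if $F=\emptyset$. Let $W$ be a set of circles, each compatible with all members of $F$. Denote by $\Delta(F,W)$ the nerve of the family $(D\cap Y)_{D\in W}$. We claim that if $t\geq 2$ and $\rH_t(\Delta(F,W))\neq0$, then
\begin{enumerate}
\item[(i)] for each $x\in Y$, at least $t-1$ circles of $W$ do not contain $x$;
\item[(ii)] $|W|\geq\binom{t+1}{2}+1$.
\end{enumerate}
The proposition is statement (ii) for $F=\emptyset$.

The complex $\Delta(F,W)$ is not a simplex. Hence each $x\in Y$ is missed by some circle of $W$, and by Lemma \ref{basic}(b) the set $W$ is not a clique. For $t=2$ this proves (i), while (ii) holds because a nonzero $2$-cycle has at least four vertices.

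Let $t\geq3$. We may assume that $W$ is minimal with $\rH_t(\Delta(F,W))\neq0$. For $C\in W$ let $W_C$ be the set of circles in $W$ which are compatible with $C$. The link of $C$ in $\Delta(F,W)$ is the nerve of the sets $D\cap C\cap Y$ with $D\in W\setminus\{C\}$. By Lemma \ref{basic}(a), those with $D\notin W_C$ have at most two points. Omitting them removes from the point complex only faces of dimension $\leq 1$, which does not affect homology in dimensions $\geq2$. Since $t-1\geq 2$, Lemma \ref{minimal} and Theorem \ref{nerve}(a) yield
\[
\rH_{t-1}(\Delta(F\cup\{C\},W_C))\neq0\qquad\text{for all }C\in W.
\]
So the induction hypothesis applies to each pair $(F\cup\{C\},W_C)$.

To prove (i), choose $C\in W$ with $x\notin C$, and let $U$ be the set of circles in $W_C$ which contain $x$. By Lemma \ref{basic}(c) the set $F\cup\{C\}\cup U$ is a clique, so it has a common point $x'\in Y\cap C$. By induction at least $t-2$ circles of $W_C$ miss $x'$. They do not belong to $U$, and hence they miss $x$. Together with $C$ this gives $t-1$ circles.

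To prove (ii), choose $C\neq C'$ in $W$ which are not compatible. We apply Lemma \ref{square} to $M=F\cup(W_C\cap W_{C'})$ and obtain a point of $Y\cap C$ which lies on all circles of $W_C\cap W_{C'}$. Statement (i) for $(F\cup\{C\},W_C)$ then gives $|W_C\setminus W_{C'}|\geq t-2$. Neither $C$ nor $C'$ belongs to $W_C\cup W_{C'}$. Therefore
\[
|W|\ \geq\ 2+(t-2)+|W_{C'}|\ \geq\ t+\binom t2+1\ =\ \binom{t+1}2+1 .\qedhere
\]
\end{proof}

Next we determine the largest dimension in which homology occurs.

\begin{Proposition}\label{top}
One has $\rH_{c+1}(\Delta)\neq0$, and $\rH_t(\Delta_W)=0$ for all $W$ and all $t>c+1$.
\end{Proposition}

\begin{proof}
Let $W$ be a nonempty set of circles and $\sigma$ a nonempty face of its point complex. Put $\rho(\sigma)=\sigma$ if $|\sigma|\leq2$. Otherwise let $\rho(\sigma)$ be the intersection of all circles of $W$ containing $\sigma$. By Theorem \ref{nerve}, the complex $\Delta_W$ is homotopy equivalent to the order complex of the image $Q_W$ of $\rho$.

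A member of $Q_W$ with at least three points is the intersection of the circles of $W$ containing it. By Lemma \ref{basic}(a) these circles have different colors, so their number lies between $1$ and $c$. This number strictly decreases along a chain. Hence a chain in $Q_W$ has at most $c+2$ members, and the second assertion follows.

Now let $W$ be the set of all circles and $Q=Q_W$. Since the order complex of $Q$ has dimension at most $c+1$, it suffices to find a nonzero $(c+1)$-cycle in it.

Let $T\subset P_0$ have three elements, say $T=g\{0,1,\infty\}$ with $g\in G$. For each color $\ell$ there is exactly one circle of color $\ell$ containing $T$, namely $C_\ell(T)=g\,\PP^1(\FF_{4^{m/\ell}})$. For an ordering $\pi=(\ell_1,\ldots,\ell_c)$ of the colors and $j=1,\ldots,c$ we set
\[
Y_j=Y_j(T,\pi)=C_{\ell_j}(T)\cap\cdots\cap C_{\ell_c}(T)=g\,\PP^1(\FF_{4^{\ell_1\cdots\ell_{j-1}}}).
\]
Then $Y_1\subsetneq\cdots\subsetneq Y_c$ is a chain in $Q$. It determines $\pi$, and it determines $T$ because $T=Y_1\cap P_0$. Let
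\[
u(T)=\sum_\pi\sgn(\pi)\,[Y_1,\ldots,Y_c].
\]
For $j\geq2$, interchanging $\ell_{j-1}$ and $\ell_j$ changes only $Y_j$. So the terms of $\partial u(T)$ in which $Y_j$ is omitted cancel in pairs, and we obtain
\[
\partial u(T)=\sum_\ell v_\ell(T),\qquad\text{where}\quad v_\ell(T)=\sum_{\pi:\ \ell_1=\ell}\sgn(\pi)\,[Y_2,\ldots,Y_c].
\]
Note that $v_\ell(T)$ depends only on the circles $C_{\ell'}(T)$ with $\ell'\neq\ell$.

For distinct points $x,y,w\in P_0$ we put
\begin{align*}
e(x,y)&=[\{x\},\{x,y\}]-[\{y\},\{x,y\}],\\
h(x,y,w)&=e(x,y)+e(y,w)+e(w,x).
\end{align*}
Then $h(x,y,w)$ is a $1$-cycle, and it is alternating in $x,y,w$. Let $f$ be an alternating $K$-valued function on the triples of distinct points of $P_0$. Writing $*$ for the concatenation of chains, we define
\[
z_f=\sum_{T=\{x,y,w\}}f(x,y,w)\;h(x,y,w)*u(T).
\]
The summand does not depend on the order of $x,y,w$. Different triples involve different simplices, so $z_f\neq0$ if $f\neq0$. Moreover,
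\begin{equation}\label{boundary}
\partial z_f=\sum_{\{x,y\}}\ \sum_\ell\ e(x,y)*\sum_{w\neq x,y}f(x,y,w)\,v_\ell(\{x,y,w\}).
\end{equation}

Fix $\{x,y\}$ and $\ell$, and use an element of $G$ to move $\{x,y\}$ to $\{0,\infty\}$. Then $C_{\ell'}(\{0,\infty,w\})=w\,\PP^1(\FF_{4^{m/\ell'}})$. For $\ell'\neq\ell$ this circle depends only on the coset $w\,\FF_{2^\ell}^\times$. Hence, with $N=|P_0|=2^m+1$, the set $P_0\setminus\{x,y\}$ splits into $(N-2)/(2^\ell-1)$ classes on each of which $v_\ell(\{x,y,w\})$ is constant.

By (\ref{boundary}), the chain $z_f$ is a cycle as soon as the sum of $f(x,y,w)$ over each of these classes vanishes, for all $\{x,y\}$ and all $\ell$. This is a homogeneous linear system in $\binom N3$ unknowns, and the number of its equations is
\[
\binom N2\sum_\ell\frac{N-2}{2^\ell-1}\ \leq\ 3\binom N3\cdot\frac87\Bigl(\frac1{2^3}+\frac1{2^5}+\frac1{2^7}+\cdots\Bigr)\ =\ \frac47\binom N3 .
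\]
Therefore it has a nonzero solution.
\end{proof}

We now come to the main result.

\begin{Theorem}\label{main}
Let $d\geq5$ and $p=d(d-3)/2$. Let $c\geq d-3$, and let $m$ be the product of the first $c$ odd primes. Then over every field the ideal $I=(I_\Delta)_{[d]}$ satisfies $N_{d,p}$ and has regularity $c+3$, and the number of its variables is at most $16^m$.

In particular, for fixed $d\geq 5$ and $n\to\infty$ there are squarefree monomial ideals $I\subset K[x_1,\ldots,x_n]$ which satisfy $N_{d,p}$, and hence $N_{d,d}$, with
\[
\reg I\geq(1-o(1))\,\frac{\log\log n}{\log\log\log n}.
\]
\end{Theorem}

\begin{proof}
A minimal nonface with $t+2$ elements induces a sphere of dimension $t$. Since $\binom{t+1}2+1>t+2$ for $t\geq3$, Proposition \ref{small} shows that $I_\Delta$ is generated in degrees $\leq4$. By Proposition \ref{top} we have $\reg I_\Delta=c+3\geq d$. In particular $\Delta$ has at least $d$ vertices, and Lemma \ref{truncation} gives $\reg I=c+3$.

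Suppose that $\beta_{ij}(I)\neq0$ with $j>i+d$, and set $t=j-i-2\geq d-1$. By Lemma \ref{truncation} and (\ref{hochster}) there is a set $W$ of $j$ circles with $\rH_t(\Delta_W)\neq0$. Proposition \ref{small} implies
\[
i=j-t-2\ \geq\ \binom t2-1\ \geq\ \binom{d-1}2-1=p .
\]
Thus $I$ satisfies $N_{d,p}$. Note that $p\geq d$ because $d\geq5$.

Each circle contains three points of $P_0$, and it is determined by them and by its color. So there are at most $c\binom{2^m+1}{3}\leq16^m$ circles.

Finally, the prime number theorem gives $\log m=(1+o(1))\,c\log c$. Given $n$, choose the largest $c$ with $16^m\leq n$. Then $\log\log n\leq(1+o(1))\,c\log c$, which is the asserted estimate. Unused variables do not change the Betti numbers.
\end{proof}

In \cite{HHZ}, the Alexander duals of the ideals with a $2$-linear resolution are the perfect ideals of height $2$. Our ideals have duals of fixed height which satisfy a Serre condition but are far from perfect.

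\begin{Corollary}\label{dual}
Fix $d\geq5$ and let $p=d(d-3)/2$. For $n\to\infty$ there are squarefree monomial ideals $J\subset S$ of height $d$ such that $S/J$ satisfies Serre's condition $(S_p)$ and
\[
\projdim S/J\geq(1-o(1))\,\frac{\log\log n}{\log\log\log n}.
\]
\end{Corollary}

\begin{proof}
Let $J$ be the Alexander dual of the ideal $I$ of Theorem \ref{main}. Since $I$ satisfies $N_{d,p}$, the ideal $J$ has height $d$ and $S/J$ satisfies $(S_p)$, by Yanagawa \cite[Corollary 3.7]{Ya}. By Terai \cite{T} one has $\projdim S/J=\reg I$.
\end{proof}

\section{Upper bounds for the regularity}

To put Theorem \ref{main} in perspective, we show that $N_{d,d}$ implies upper bounds of the same order as those of \cite{DHS} and \cite{CKV2} for $d=2$. As in these papers, we pass repeatedly to links. The quantity which we follow is the number of facets.

In this section $\Delta$ is any simplicial complex on $[n]$ such that $I_\Delta$ satisfies $N_{d,d}$, where $d\geq2$. A {\em minor} of $\Delta$ is a complex $(\link_\Delta F)_W$ with $F\in\Delta$ and $W\subset[n]\setminus F$. A minor of a minor is a minor, and the minimal nonfaces of a minor have at most $d$ elements.

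We use the following theorem of Yolov \cite{Yo}. Suppose that a complex has $q$ minimal nonfaces, the largest of size $r\geq 2$, and that it has no minor whose minimal nonfaces are $k+1$ disjoint pairs. Then its number of facets is at most
\[
\sum_{j=0}^{k(2r-3)2^{r-2}}\binom qj\binom r2^{j}.
\]

\begin{Lemma}\label{facets}
There is an integer $b\geq 1$, depending only on $d$, such that each minor $(\link_\Delta F)_W$ with $|W|\geq2$ has at most $|W|^b$ facets.
\end{Lemma}

\begin{proof}
Such a minor has at most $|W|^d$ minimal nonfaces. By Yolov's theorem it is thus enough to show that no minor of $\Delta$ has $d$ disjoint pairs as its minimal nonfaces.

Suppose there is one, and let $O$ be the union of the pairs. Then $(\link_\Delta F)_O$ is a sphere of dimension $d-1$ for some face $F$. If $v\in F$ and $\rH_j((\link_\Delta F)_U)\neq0$, then by (\ref{mv}) the link of $F\setminus\{v\}$ has homology in dimension $j$ on $U$ or in dimension $j+1$ on $U\cup\{v\}$. Removing the vertices of $F$ one by one, we find $F'\subset F$ with
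\[
\rH_{d-1+|F'|}(\Delta_{O\cup F'})\neq0 .
\]
By (\ref{hochster}) this means $\beta_{d-1,\,2d+|F'|}(I_\Delta)\neq0$, contradicting $N_{d,d}$.
\end{proof}

\begin{Theorem}\label{upper}
For each $d\geq2$ there is a constant $\gamma$ such that the following holds for every squarefree monomial ideal $I\subset S$ with $N_{d,d}$, where $n\geq16$.
\begin{enumerate}
\item[(a)] $\reg I\leq\gamma\,(\log\log n+\log\dim S/I)\leq2\gamma\log n$.
\item[(b)] If $S/I$ is Cohen--Macaulay, then $\reg I\leq\gamma\log\log n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $I=I_\Delta$. Let $\Gamma_0$ be a minor of $\Delta$ with $\rH_t(\Gamma_0)\neq0$, $t\geq 0$, whose faces have at most $\omega$ elements, where $\omega\geq2$. We claim that
\begin{equation}\label{claim}
t\leq2b\log(b\log n)+2bd\log\omega .
\end{equation}

We construct minors $\Gamma_0,\ldots,\Gamma_{t+1}$ with $\rH_{t-j}(\Gamma_j)\neq0$, and denote by $f_j$ the number of facets of $\Gamma_j$. Given $\Gamma_j$ with $j\leq t$, choose $W$ minimal such that $\Gamma=(\Gamma_j)_W$ has homology in dimension $t-j$. Then $|W|\geq 2$, and the number $f$ of facets of $\Gamma$ satisfies $f\leq f_j$ and $f\leq|W|^b$.

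Since $\Gamma$ is not a simplex, it has a nonface with at most $d$ elements, and each facet misses one of them. So some vertex lies in at most $(1-1/d)f$ facets. By averaging, some vertex lies in at most $\omega f/|W|\leq\omega f^{1-1/b}$ facets. Let $\Gamma_{j+1}$ be the link in $\Gamma$ of a vertex lying in the fewest facets. It has the required homology by Lemma \ref{minimal}, and
\[
1\leq f_{j+1}\leq\min\bigl\{(1-1/d)f_j,\ \omega f_j^{1-1/b}\bigr\}.
\]

As long as $f_j\geq\omega^{2b}$ we have $\log f_j>1$ and $\log f_{j+1}\leq(1-\frac1{2b})\log f_j$. Since $\log f_0\leq b\log n$, this happens for at most $2b\log(b\log n)+1$ indices $j$. Since $f_{j+1}\leq e^{-1/d}f_j$, there are at most $2bd\log\omega+1$ indices with $f_j<\omega^{2b}$. There are $t+2$ indices in all, and (\ref{claim}) follows.

Statement (a) is a consequence of (\ref{hochster}) and (\ref{claim}) with $\omega=\max\{2,\dim S/I\}$.

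For (b) let $t=\reg I-2$. By Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH} there is a face $F$ with $\rH_t(\link_\Delta F)\neq0$. By Reisner's criterion \cite[Corollary 5.3.9]{BH} this link has dimension $t$. So (\ref{claim}) holds with $\omega=t+2$, and this gives $t=O(\log\log n)$.
\end{proof}

We conclude by noting that the ideals of Theorem \ref{main} are linear for many more steps when $d$ is large.

\begin{Corollary}\label{exponential}
There is a constant $\varepsilon>0$ such that for all sufficiently large $d$ and all $c\geq d-3$ the ideal of Theorem \ref{main} satisfies $N_{d,p}$ with $p=\lfloor e^{\varepsilon d}\rfloor$.
\end{Corollary}

\begin{proof}
Let $\Delta$ be the nerve of the circles, and suppose that $\rH_t(\Delta_W)\neq0$ with $t\geq5$. Then $|W|\geq16$ by Proposition \ref{small}. As in the proof of Theorem \ref{main}, the ideal $(I_{\Delta_W})_{[5]}$ in $|W|$ variables satisfies $N_{5,5}$, and its regularity is at least $t+2$. Theorem \ref{upper}(a) gives $|W|\geq e^{(t+2)/(2\gamma)}$, where $\gamma$ is the constant for degree $5$.

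Hence a nonzero Betti number $\beta_{ij}((I_\Delta)_{[d]})$ with $j>i+d$ satisfies $i\geq e^{(t+2)/(2\gamma)}-t-2$, where $t=j-i-2\geq d-1$. For large $d$ this is at least $e^{d/(4\gamma)}$.
\end{proof}

\end{document}
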